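\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Recovery of first-order systems from a minimal number\\[0.2cm] of columns of the monodromy matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} We study the recovery of an integrable potential of the $n\times n$ system $y'=(\la B+Q(x))y$, with a complex diagonal matrix $B$, from a part of the monodromy matrix. Let $d(B)$ be the least number such that every eigenvalue of $B$ can be separated from any other one by a closed half-plane containing at most $d(B)$ eigenvalues. We prove that $d(B)$ generic columns determine $Q$, and that fewer do not if no three eigenvalues are collinear. For arbitrary $B$, one column (equivalently, $n$ spectra) determines $Q$ if and only if the eigenvalues are simple and are the vertices of a convex polygon. We also describe all families of Weyl matrices that determine the potential and obtain a local Borg--Marchenko theorem for them.

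\section{Introduction}

Consider the system
\begin{equation}\label{sys}
y'=(\la B+Q(x))y,\quad x\in(0,1),
\end{equation}
where $B=\operatorname{diag}(b_1,\dots,b_n)$ is a known complex non-scalar matrix and $\la$ is the spectral parameter. The potential $Q$ belongs to the class $\mathcal Q$ of integrable $n\times n$ matrix functions such that $Q_{jk}=0$ whenever $b_j=b_k$. This is the usual normalization, achieved by a block-diagonal change of the unknown.

Denote by $W(x,t,\la)$ the matrix solution of \eqref{sys} with $W(t,t,\la)=I$, and by $W(\la):=W(1,0,\la)$ the \textit{monodromy matrix}. We ask how much of $W(\la)$ is needed to find $Q$, for two kinds of data:

\smallskip
(i) the product $W(\la)V$ with a constant $n\times r$ matrix $V$, that is, $r$ columns of the monodromy matrix in a suitable basis;

\smallskip
(ii) a subfamily of the Weyl matrices of \eqref{sys}, which are defined in Section~\ref{sec:main}.

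\smallskip
The prototype is Borg's theorem \cite{Borg}: two spectra, which amount to one column of the monodromy matrix, determine a Sturm--Liouville potential. Malamud \cite{Mal99,Mal15} investigated the corresponding question for \eqref{sys}. In \cite{Mal15}, he proved that the \textit{whole} matrix $W(\la)$ determines $Q$ for nonsingular complex $B$. He also found the minimum number of entries sufficient for uniqueness in the self-adjoint case, which in our notation means that all $b_j$ lie on the imaginary axis.

When the $b_j$ are not collinear, the spectrum spreads along several rays, and the known inverse theory uses data attached to all of them. Beals and Coifman \cite{BC} developed inverse scattering on the line. Yurko \cite{Yur04,Yur05} recovered systems on the half-line and on an interval from the full Weyl matrix, given in every sector. His approach is the method of spectral mappings, which originates in Leibenzon's work \cite{Leib} (see \cite{Yur02}). Local uniqueness theorems go back to Simon \cite{Sim} and Bennewitz \cite{Ben}; for a Borg--Marchenko theorem for the $N$-wave system, where the $b_j$ are collinear, see \cite{Sakh}. We are not aware of earlier results that identify a minimal sufficient part of the monodromy matrix for non-collinear $b_j$.

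We show that the answer is governed by the position of the points $b_j$ in the plane. For collinear simple eigenvalues one needs $n-1$ columns. For simple eigenvalues in general position at most $\lfloor n/2\rfloor$ columns are needed, and we find the exact number. For the vertices of a convex polygon, a single column determines all $n(n-1)$ entries of $Q$.

The method of spectral mappings requires two systems to have exponentially close Weyl solutions of all orders in all sectors. Our data give this only for some of the solutions, so the main task is to carry information across the rays between sectors. We argue by contradiction along a sequence of scales. Bounded analytic functions in a sector, taken modulo exponentially small ones, generate a field. An estimate with a Gaussian weight shows that the fields of neighbouring sectors can be glued without degeneration. After that, the problem becomes one of linear algebra. Sharpness is shown by an explicit construction with a partial theta series.

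Several tools are borrowed. Rescaling along sequences comes from the theory of limit sets \cite{Az}, and Gaussian localization from analytic microlocal analysis \cite{Sj}. Lemma~\ref{lem:basis} adapts the fact that a minimal gallery of flags lies in one apartment \cite{Br}. Functions like the one in Lemma~\ref{lem:q} are known from M\"untz--Sz\'asz theory \cite{LK}. The proofs below rely only on standard facts of algebra and complex analysis.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:asym} contains asymptotic formulas. In Sections~\ref{sec:neg} and~\ref{sec:glue}, we construct and glue the fields. Uniqueness is proved in Section~\ref{sec:uniq} and non-uniqueness in Section~\ref{sec:non}. Special configurations of eigenvalues are treated in Section~\ref{sec:spec}. Appendix~\ref{app} supplies two auxiliary functions.

\smallskip
The following conventions apply everywhere.
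\begin{itemize}
\item Objects related to a second potential $\tilde Q\in\mathcal Q$ (with the same $B$) carry a tilde.
\item For $S\subset\{1,\dots,n\}$, we write $S'$ for the complement and put $b_S:=\sum_{l\in S}b_l$. The coordinate subspace of $\mathbb F^n$ spanned by $e_l$, $l\in S$, is denoted by $\mathbb F^S$.
\item $X_{TS}$ is the submatrix of $X$ with rows $T$ and columns $S$.
\item Sectors are open and have vertex $0$. Asymptotic relations refer to $|\la|\to\infty$. The letters $C$ and $c$ denote positive constants.
\end{itemize}

\section{Main results}\label{sec:main}

\begin{defin}
A constant $n\times r$ matrix $V$, $1\le r\le n$, is \textit{regular} if all its minors of order $r$ are nonzero.
\end{defin}

Regular matrices form an open dense set. Some condition of this kind is necessary: if the $j$-th row of $V$ vanishes, then $W(\la)V$ does not distinguish the zero potential from a potential supported in the $j$-th column.

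\begin{ip}\label{ip}
Given $B$, a regular matrix $V$, and $W(\la)V$ for all $\la\in\C$, find $Q\in\mathcal Q$.
\end{ip}

\begin{defin}
For $b_j\ne b_k$, put $H_{jk}:=\{\la\colon\Re\la(b_j-b_k)>0\}$ and
\begin{align*}
d_{jk}&:=\min_{\la\in H_{jk}}\#\{l\colon \Re\la(b_l-b_j)\ge0\},\\
d^0_{jk}&:=\min_{\la\in H_{jk}}\#\{l\colon \Re\la(b_l-b_j)>0\ \text{ or }\ b_l=b_j\}.
\end{align*}
Let $d(B):=\max d_{jk}$ and $d_0(B):=\max d^0_{jk}$, the maxima being taken over all such pairs $(j,k)$.
\end{defin}

Thus $d_{jk}$ is the least number of eigenvalues, counted with multiplicities, in a closed half-plane that contains $b_j$ but not $b_k$. It is a relative version of Tukey's half-plane depth \cite{Tuk}. Clearly, $d_0(B)\le d(B)$.

\begin{thm}\label{thm:main}
Let $V$ be a regular $n\times r$ matrix.

\textup{(i)} If $r\ge d(B)$, then $W(\la)V\equiv\tilde W(\la)V$ implies $Q=\tilde Q$ a.e. on $(0,1)$.

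\textup{(ii)} If $r<d_0(B)$, then there are bounded potentials $Q\ne\tilde Q$ in $\mathcal Q$ with $W(\la)V\equiv\tilde W(\la)V$.
\end{thm}

\begin{cor}\label{cor:gen}
Suppose that no three distinct eigenvalues of $B$ lie on a line, or that all of them do. Then the solution of Inverse Problem~\ref{ip} is unique for all $Q\in\mathcal Q$ if and only if $r\ge d(B)$.
\end{cor}

For one column, the criterion holds for every $B$. Fix a vector $v\in\C^n$ and a basis $u_1,\dots,u_n$ of $\C^n$, all with nonzero entries. Let $\mathcal L_s$ be the boundary value problem for \eqref{sys} with the conditions
\[
y(0)\in\C v,\qquad u_s^Ty(1)=0.
\]
By its \textit{spectrum} we mean the zeros of $u_s^TW(\la)v$ with their multiplicities.

\begin{cor}\label{cor:borg}
The following statements are equivalent:

\textup{(a)} the column $W(\la)v$ determines $Q$ in the class $\mathcal Q$;

\textup{(b)} the spectra of $\mathcal L_1,\dots,\mathcal L_n$ determine $Q$ in the class $\mathcal Q$;

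\textup{(c)} the numbers $b_1,\dots,b_n$ are distinct, and each is a vertex of their convex hull.
\end{cor}

No simplicity or separation of the spectra is assumed here.

We turn to the second kind of data. Let $\mathscr S$ be the family of nonempty proper subsets $S\subset\{1,\dots,n\}$ for which the sector
\[
\Gamma_S:=\{\la\colon\Re\la b_j>\Re\la b_k\ \text{ for all } j\in S,\ k\in S'\}
\]
is nonempty. For $S\in\mathscr S$, define the \textit{Weyl matrix}
\[
M_S(\la):=W_{S'S}(\la)\,W_{SS}(\la)^{-1}.
\]
Its graph $\{z\colon z_{S'}=M_Sz_S\}$ is the subspace $W(\la)\C^S$.

\begin{defin}
A family $\mathscr F\subset\mathscr S$ is \textit{separating} if, whenever $b_j\ne b_k$, some $S\in\mathscr F$ contains $j$ but not $k$.
\end{defin}

\begin{thm}\label{thm:weyl}
Let $B$ be arbitrary and $\mathscr F\subset\mathscr S$.

\textup{(i)} Suppose that $\mathscr F$ is separating. Then $Q=\tilde Q$ a.e. in a neighbourhood of $x=1$ if and only if, for each $S\in\mathscr F$,
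\begin{equation}\label{close}
M_S(\la)-\tilde M_S(\la)=O(e^{-c|\la|})\quad\text{along some ray in }\Gamma_S.
\end{equation}

\textup{(ii)} The matrices $M_S$, $S\in\mathscr F$, determine $Q$ in the class $\mathcal Q$ if and only if $\mathscr F$ is separating.
\end{thm}

\begin{remark}
If some three distinct eigenvalues are collinear but not all are, then $d_0(B)<d(B)$ is possible. The range $d_0(B)\le r<d(B)$, in which necessarily $r\ge2$, is not decided here. Also, we count whole columns for regular $V$; other selections of entries of $W(\la)$ are not considered.
\end{remark}

\section{Asymptotic formulas}\label{sec:asym}

In this section, we obtain a triangular factorization of the monodromy matrix. It is a form of the Birkhoff--Langer asymptotics \cite{BL}. We include the proof, because we need uniformity up to the boundaries of the sectors.

Let $\gamma_m(\la):=\max_{|S|=m}\Re\la b_S$.

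\begin{lem}\label{lem:minor}
For $|S|=|T|=m$, uniformly in $\arg\la$ and $0\le t\le x\le1$,
\begin{equation}\label{minor}
\det W_{TS}(x,t,\la)=\delta_{TS}\,e^{\la b_S(x-t)}+o\bigl(e^{\gamma_m(\la)(x-t)}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $m=1$ and $E(x,t):=e^{-\gamma_1(x-t)}\bigl(W(x,t,\la)-e^{\la B(x-t)}\bigr)$. Variation of constants gives
\[
\|E(x,t)\|\le\|E_0(x,t)\|+\int_t^x\|Q(s)\|\,\|E(s,t)\|\,ds,
\]
where $E_0$ has the entries
\[
\int_t^x e^{(\la b_j-\gamma_1)(x-s)+(\la b_k-\gamma_1)(s-t)}Q_{jk}(s)\,ds .
\]
The exponential is bounded by $1$, and its logarithmic derivative in $s$ is $\la(b_k-b_j)$. Only pairs with $b_j\ne b_k$ occur. Approximating $Q_{jk}$ in $L_1$ by smooth functions and integrating by parts, we get $E_0\to0$ uniformly. Gronwall's inequality yields \eqref{minor}.

The matrix of minors of order $m$ solves a system of the form \eqref{sys} with the leading matrix $\operatorname{diag}(b_S)_{|S|=m}$. Its potential has zero diagonal, and its only nonzero entries are $\pm Q_{jk}$ in positions $(T,S)$ with $b_T-b_S=b_j-b_k\ne0$. So the case $m=1$ applies to it.
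\end{proof}

The lines $\Re\la(b_j-b_k)=0$, $b_j\ne b_k$, cut the plane into sectors, which we call \textit{chambers}. For a chamber $\si$, write $j\succ k$ if $\Re\la b_j>\Re\la b_k$ in $\si$, and $j\succeq k$ if $j\succ k$ or $b_j=b_k$. A matrix $X$ over any field is called
\begin{itemize}
\item \textit{$\si$-upper} if $X_{kj}=0$ for $j\succ k$;
\item \textit{$\si$-unipotent} if $X_{jk}=\delta_{jk}$ for $j\succeq k$.
\end{itemize}
If the indices are listed in decreasing order, these are the block upper triangular and the block lower unitriangular matrices. A $\si$-upper matrix preserves the coordinate subspace of each $S$ with $\si\subset\Gamma_S$.

\begin{lem}\label{lem:fact}
For each chamber $\si$, there is a $\si$-unipotent meromorphic matrix $N_\si(\la)$ such that $N_\si\to I$ in $\overline\si$ and, for every fixed $x\in[0,1)$,
\begin{equation}\label{fact}
W(1,x,\la)=N_\si(\la)\,e^{\la B(1-x)}Z_\si(x,\la),\qquad Z_\si(x,\la)\to I\ \text{ in }\overline\si.
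\end{equation}
If $\si\subset\Gamma_S$, then $N_\si\C^S$ is the graph of $M_S$. In particular, $M_S$ is holomorphic and bounded in $\Gamma_S$ for large $|\la|$.
\end{lem}

\begin{proof}
Fix $t<x$. We claim that, for large $\la\in\overline\si$,
\begin{equation}\label{gauss}
W(x,t,\la)=Ne^{\la B(x-t)}U,\qquad N\to I,\quad U\to I,
\end{equation}
with $\si$-unipotent $N$ and $\si$-upper $U$. Let $J=\{l\colon b_l=b_j\}$ and $S=\{l\colon l\succ j\}$. The Schur complement $K$ of $W_{SS}$ in $W$ has the entries $K_{kl}=\det W_{S\cup k,S\cup l}/\det W_{SS}$, where $k,l\in S'$. By \eqref{minor},
\[
K_{kl}=e^{\la b_j(x-t)}(\delta_{kl}+o(1))\quad\text{if $k\in J$ or $l\in J$}.
\]
In block Gaussian elimination, $K_{JS'}$ is the nonzero part of the $J$-th block row of $e^{\la B(x-t)}U$, and $K_{S'J}K_{JJ}^{-1}$ is the nonzero part of the $J$-th block column of $N$. This proves \eqref{gauss}.

Let $N_\si$ be the factor $N$ for $(x,t)=(1,0)$. This gives \eqref{fact} for $x=0$. It also gives the assertions on $M_S$, since $\Gamma_S$ is covered by the closures of the chambers that it contains.

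For $0<x<1$, write \eqref{gauss} as $W(1,x)=N_1D_1U_1$ and $W(x,0)=N_2D_2U_2$. Since $U_1N_2\to I$, we can factor $U_1N_2=N_3U_3$, where $N_3\to I$ is $\si$-unipotent and $U_3$ is $\si$-upper. Then
\[
W(1,0)=(N_1D_1N_3D_1^{-1})(D_1U_3D_2U_2).
\]
By uniqueness of the factorization, $N_\si=N_1D_1N_3D_1^{-1}$. Hence $W(1,x)=N_\si D_1N_3^{-1}U_1$, which is \eqref{fact}.
\end{proof}

\begin{lem}\label{lem:col}
Let $V$ be a regular $n\times r$ matrix and $W(\la)V\equiv\tilde W(\la)V$. Then \eqref{close} holds for all $S\in\mathscr S$ with $|S|\le r$.
\end{lem}

\begin{proof}
The rows of $V$ indexed by $S$ are independent. So we can choose $|S|$ columns of $V$ that form a matrix $V_0$ whose rows indexed by $S$ are independent. Let $\la\to\infty$ along a ray in a chamber $\si\subset\Gamma_S$. Since $Z_\si\to I$, the column space of $Z_\si(0,\la)V_0$ is the graph of a bounded map $\C^S\to\C^{S'}$. Therefore the column space of $e^{\la B}Z_\si V_0$ is the graph of a map of size $O(e^{-c|\la|})$. By \eqref{fact}, the column space of $WV_0$ is the graph of $M_S+O(e^{-c|\la|})$. The same holds for $\tilde WV_0=WV_0$.
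\end{proof}

\section{Negligible functions}\label{sec:neg}

Here we attach a field to every sector and prove the main analytic estimate.

Fix a sequence $R_\nu\to\infty$ and a free ultrafilter on $\mathbb N$. The words ``for almost all $\nu$'' mean ``for all $\nu$ in a set of the ultrafilter''. For a sector $\Gamma$, let $\mathcal O(\Gamma)$ be the ring of functions that are holomorphic and bounded in $\Gamma$ for large $|\la|$.

\begin{defin}
A function $f\in\mathcal O(\Gamma)$ is \textit{negligible} if, for each compact set $K\subset\Gamma$, there is $c>0$ such that
\begin{equation}\label{neg}
\max_{z\in K}|f(R_\nu z)|\le e^{-cR_\nu}\quad\text{for almost all }\nu.
\end{equation}
\end{defin}

\begin{lem}\label{lem:neg}
\textup{(i)} If \eqref{neg} holds for one nondegenerate segment $K\subset\Gamma$, then $f$ is negligible.

\textup{(ii)} The negligible functions form a prime ideal of $\mathcal O(\Gamma)$.
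\end{lem}

\begin{proof}
Let $K$ be the segment and $K_1\subset\Gamma$ be compact. By the two-constants theorem,
\[
\max_{K_1}|f(R\,\cdot)|\le C\max_K|f(R\,\cdot)|^\vartheta
\]
for large $R$, with $C$ and $\vartheta>0$ independent of $R$. This proves (i).

The negligible functions clearly form a proper ideal. Let $f,g$ be non-negligible, with $|f|,|g|\le1$. Take a closed disc $K$ such that the concentric closed disc of triple radius lies in $\Gamma$, and let $\varepsilon>0$. By (i), for almost all $\nu$ there is $z_\nu\in K$ with $|f(R_\nu z_\nu)|>e^{-\varepsilon R_\nu}$. The disc $K_\nu$ of double radius centred at $z_\nu$ contains $K$. The function $\log|f|$ is subharmonic and nonpositive, so the area integrals satisfy
\[
\int_K\log|f(R_\nu\,\cdot)|\ge\int_{K_\nu}\log|f(R_\nu\,\cdot)|\ge-4|K|\varepsilon R_\nu.
\]
The same holds for $g$. Hence $\max_K|fg(R_\nu\,\cdot)|\ge e^{-8\varepsilon R_\nu}$ for almost all $\nu$. As $\varepsilon$ is arbitrary, $fg$ is not negligible.
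\end{proof}

Denote by $\K(\Gamma)$ the field of fractions of $\mathcal O(\Gamma)$ modulo the negligible functions. By Lemma~\ref{lem:neg}(i), restriction to a smaller sector $\Gamma_1$ defines an embedding $\K(\Gamma)\subset\K(\Gamma_1)$.

Let $\si$ and $\si'$ be neighbouring chambers lying in one open half-plane. Let $\ell$ be their common ray and $\Gamma:=\si\cup\ell\cup\si'$.

\begin{lem}\label{lem:key}
Suppose that $f\in\mathcal O(\si)^p$ and $g\in\mathcal O(\si')^p$ are continuous up to $\ell$ for large $|\la|$. Suppose that they have limits $f^0,g^0\in\C^p$ along $\ell$, with $\sum_sf^0_sg^0_s=1$. Then
\[
\sum_{s=1}^pf_s\otimes g_s\ne0\quad\text{in}\quad\K(\si)\otimes_{\K(\Gamma)}\K(\si').
\]
\end{lem}

\begin{proof}
Write $a\cdot b$ for the bilinear scalar product. Passing to a pair of dual bases of $\C^p$, we may assume that $f^0=g^0=e_1$. After a rotation, $\ell=(0,\infty)$ and $\si$ lies above $\ell$. Suppose that the tensor vanishes.

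\smallskip
\textit{Step 1. A multivector analytic across the ray.} Write $f=\sum_l\alpha_l\xi_l$, where $\xi_l\in\K(\Gamma)^p$ and the $\alpha_l\in\K(\si)$ are linearly independent over $\K(\Gamma)$. Then $\sum_l\alpha_l\otimes(\xi_l\cdot g)=0$, so $\xi_l\cdot g=0$ in $\K(\si')$ for all $l$.

Let $\xi$ be the exterior product of a basis of the span of the $\xi_l$, with $\xi=1$ if the span is zero. Clearing denominators, we represent $\xi$ by a multivector with coordinates in $\mathcal O(\Gamma)$, not all of them negligible. By construction,
\begin{equation}\label{wedge}
f\wedge\xi\ \text{ is negligible in }\si,\qquad\iota_g\xi\ \text{ is negligible in }\si',
\end{equation}
where $\iota_g$ is contraction with $g$.

\smallskip
\textit{Step 2. Gaussian estimate.} Put $\xi^*(\la):=\overline{\xi(\overline\la)}$ and
\[
F_+:=(f\wedge\xi)\cdot(e_1\wedge\xi^*),\qquad F_-:=(\iota_g\xi)\cdot(\iota_{e_1}\xi^*).
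\]
Since $|e_1\wedge\xi|^2+|\iota_{e_1}\xi|^2=|\xi|^2$, we have
\begin{equation}\label{pos}
F_+(\la)+F_-(\la)=(1+o(1))\,|\xi(\la)|^2\quad\text{on }\ell.
\end{equation}

Choose $\rho>0$ so that $1+\zeta\in\Gamma$ on the rectangle $|\Re\zeta|\le2\rho$, $|\Im\zeta|\le\rho$. Let $R=R_\nu$. The function $F_+(R(1+\zeta))$ is holomorphic inside the upper half of the rectangle, continuous up to its boundary, and bounded uniformly in $R$. By \eqref{wedge}, it is $O(e^{-cR})$ on the top side for almost all $\nu$. The same is true for $F_-$ in the lower half.

Put $\varepsilon:=c/(4\rho^2)$. Then $|e^{-\varepsilon R\zeta^2}|\le e^{-3cR/4}$ on the vertical sides, and $|e^{-\varepsilon R\zeta^2}|\le e^{cR/4}$ on the horizontal sides. Cauchy's theorem gives
\[
\Bigl|\int_{-2\rho}^{2\rho}e^{-\varepsilon R\zeta^2}F_\pm(R(1+\zeta))\,d\zeta\Bigr|\le Ce^{-3cR/4}.
\]
Add the two integrals and take the real part. By \eqref{pos},
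\[
\int_{-\rho}^{\rho}|\xi(R(1+\zeta))|^2\,d\zeta\le Ce^{-cR/2}\quad\text{for almost all }\nu.
\]
By Cauchy's estimates, $\xi(R(1+\zeta))$ is Lipschitz on $[-\rho,\rho]$ uniformly in $R$. Hence its maximum there is at most $Ce^{-cR/6}$. By Lemma~\ref{lem:neg}(i), all coordinates of $\xi$ are negligible, which is a contradiction.
\end{proof}

\section{A common basis in a half-plane}\label{sec:glue}

The matrix $N_\si$ can be regarded as a matrix over $\K(\si)$. In this section, we compare these matrices for different chambers.

\begin{lem}\label{lem:glue}
Let $\si,\si',\ell$ be as in Lemma~\ref{lem:key}. There is a field $\Omega_\ell$ containing $\K(\si)$ and $\K(\si')$, over which the matrices $G:=N_{\si'}^{-1}N_\si$ and $\tilde G:=\tilde N_{\si'}^{-1}\tilde N_\si$ have the following properties:

\textup{(a)} all their principal minors are nonzero;

\textup{(b)} they preserve $\Omega_\ell^S$ for every $S\in\mathscr S$ with $\ell\subset\Gamma_S$.
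\end{lem}

\begin{proof}
Consider $G$ and $\tilde G$ over the commutative ring $\mathcal R:=\K(\si)\otimes_{\K(\Gamma)}\K(\si')$. Let $D\in\mathcal R$ be the product of all their principal minors.

The inverse of a unipotent matrix is a polynomial in its entries. So every power of $D$ has the form $\sum f_s\otimes g_s$, where the $f_s$ are polynomials in the entries of $N_\si,\tilde N_\si$ and the $g_s$ are polynomials in the entries of $N_{\si'},\tilde N_{\si'}$. These four matrices tend to $I$ along $\ell$, whence $\sum f_sg_s\to1$. By Lemma~\ref{lem:key}, $D$ is not nilpotent.

Therefore some prime ideal $\mathfrak p\subset\mathcal R$ does not contain $D$. Let $\Omega_\ell$ be the field of fractions of $\mathcal R/\mathfrak p$. Both fields embed into $\Omega_\ell$, the embeddings agree on $\K(\Gamma)$, and (a) holds.

If $\ell\subset\Gamma_S$, then $\Gamma\subset\Gamma_S$, so $M_S$ is a matrix over $\K(\Gamma)$. By Lemma~\ref{lem:fact}, both $N_\si\Omega_\ell^S$ and $N_{\si'}\Omega_\ell^S$ equal its graph. The same applies to $\tilde Q$. This gives (b).
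\end{proof}

\begin{lem}\label{lem:basis}
Let $\si_0,\dots,\si_p$ be distinct consecutive chambers lying in one open half-plane. There are a field $\Omega$ containing all $\K(\si_s)$ and invertible matrices $Y,\tilde Y$ over $\Omega$ such that
\[
N_{\si_s}^{-1}Y\ \text{ and }\ \tilde N_{\si_s}^{-1}\tilde Y\ \text{ are $\si_s$-upper for }s=0,\dots,p.
\]
\end{lem}

\begin{proof}
For $p=0$, take $Y=N_{\si_0}$ and $\tilde Y=\tilde N_{\si_0}$. Suppose that $\Omega,Y,\tilde Y$ have been constructed for $\si_0,\dots,\si_p$. Put $\si=\si_p$ and $\si'=\si_{p+1}$, and let $\ell$ be their common ray. Any two extensions of a field embed in a common extension. So we may enlarge $\Omega$ to contain $\Omega_\ell$, with the two copies of $\K(\si)$ identified.

Divide the indices into classes according to the value of $\Re\la b_l$ on $\ell$. The chambers $\si$ and $\si'$ order the classes in the same way, and order each class in opposite ways. The matrix $U:=N_\si^{-1}Y$ is $\si$-upper. By Lemma~\ref{lem:glue}(b), the matrix $N_{\si'}^{-1}Y=GU$ is block upper triangular with respect to the classes. Its diagonal block for a class $J$ is $G_{JJ}U_{JJ}$.

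By Lemma~\ref{lem:glue}(a), $G_{JJ}$ has an $LU$ factorization when $J$ is listed in $\si$-decreasing order. In other words, there is an invertible $\si$-upper matrix $T_J$ such that $G_{JJ}T_J$ is $\si'$-upper. Let $X$ be block diagonal with the blocks $U_{JJ}^{-1}T_J$. Then $N_{\si'}^{-1}YX$ is $\si'$-upper.

If $j,k$ belong to one class and $b_j\ne b_k$, then the line $\Re\la(b_j-b_k)=0$ meets our half-plane only in $\ell$. So $j$ and $k$ are ordered in the same way in all of $\si_0,\dots,\si_p$. Consequently, $X$ is $\si_s$-upper for all $s\le p$, and $YX$ satisfies the requirements for $\si_0,\dots,\si_{p+1}$. The matrix $\tilde Y$ is corrected in the same way.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

This section contains the proofs of Theorem~\ref{thm:weyl} and Theorem~\ref{thm:main}(i). We first show that a separating family controls all the matrices $N_\si$.

\begin{lem}\label{lem:all}
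Let $\mathscr F$ be separating, and let \eqref{close} hold for all $S\in\mathscr F$. Then, for every chamber $\si$,
\begin{equation}\label{Nclose}
N_\si(\la)-\tilde N_\si(\la)=O(e^{-c|\la|})
\end{equation}
along each ray in $\si$, with $c$ depending on the ray.
\end{lem}

\begin{proof}
Suppose that \eqref{Nclose} fails along the ray through $\la_0\in\si$. Then there are $R_\nu\to\infty$ with
\[
\|N_\si(R_\nu\la_0)-\tilde N_\si(R_\nu\la_0)\|>e^{-R_\nu/\nu}.
\]
Use this sequence in the construction of Section~\ref{sec:neg}. Then $N_\si\ne\tilde N_\si$ over $\K(\si)$. On the other hand, \eqref{close} and Lemma~\ref{lem:neg}(i) show that $M_S=\tilde M_S$ over $\K(\Gamma_S)$ for all $S\in\mathscr F$.

The matrix $L:=\tilde N_\si^{-1}N_\si$ over $\K(\si)$ is $\si$-unipotent and differs from $I$. Among its nonzero entries $L_{kj}$, choose one with the largest value of $\Re\la_0(b_j-b_k)$. Then $j\succ k$. Put $J:=\{l\colon b_l=b_j\}$ and $K:=\{l\colon b_l=b_k\}$. By the choice of the entry,
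\begin{equation}\label{corner}
L_{k'j'}=0\quad\text{if}\quad j'\succeq j,\ \ k\succeq k',\ \ (k',j')\notin K\times J.
\end{equation}

Choose $S\in\mathscr F$ with $j\in S$ and $k\notin S$, and a chamber $\si_*\subset\Gamma_S$. Note that $J\subset S$ and $K\subset S'$. Both $\si$ and $\si_*$ lie in the half-plane $H_{jk}$. Apply Lemma~\ref{lem:basis} to the chambers from $\si$ to $\si_*$, and put $A:=\tilde Y^{-1}Y$. We compute the block $A_{KJ}$ in two ways.

In the chamber $\si$, we have $A=\tilde U^{-1}LU$ with invertible $\si$-upper matrices $U$ and $\tilde U$. By \eqref{corner},
\[
A_{KJ}=(\tilde U_{KK})^{-1}L_{KJ}\,U_{JJ}\ne0.
\]
In the chamber $\si_*$, the subspaces $Y\Omega^S=N_{\si_*}\Omega^S$ and $\tilde Y\Omega^S=\tilde N_{\si_*}\Omega^S$ are the graphs of $M_S$ and $\tilde M_S$, so they coincide. Hence $A$ preserves $\Omega^S$, and $A_{KJ}=0$. This contradiction proves the lemma.
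\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
(i) Introduce the matrix of spectral mappings
\[
P(x,\la):=\tilde W(1,x,\la)^{-1}W(1,x,\la).
\]
It is entire in $\la$ and of exponential type. By \eqref{fact}, for $x<1$ and large $\la\in\si$,
\begin{equation}\label{P}
P(x,\la)=\tilde Z_\si^{-1}e^{-\la B(1-x)}\,\tilde N_\si^{-1}N_\si\,e^{\la B(1-x)}Z_\si.
\end{equation}

Assume \eqref{close}. Choose finitely many rays inside the chambers so that the angles between consecutive rays are less than $\pi$. By Lemma~\ref{lem:all} and \eqref{P}, there is $\varepsilon>0$ such that $P(x,\la)\to I$ along all these rays whenever $1-\varepsilon<x<1$. The Phragm\'en--Lindel\"of and Liouville theorems give $P(x,\la)\equiv I$. Differentiating $W(1,x,\la)=\tilde W(1,x,\la)$ in $x$, we obtain $Q=\tilde Q$ a.e. on $(1-\varepsilon,1)$.

Conversely, if $Q=\tilde Q$ on $(x,1)$, then $P(x,\la)\equiv I$. By \eqref{P}, the entries of $\tilde N_\si^{-1}N_\si$ in positions $(k,j)$ with $j\succ k$ decay exponentially along rays in $\si$. This gives \eqref{Nclose}, and hence \eqref{close}.

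\smallskip
(ii) Let $\mathscr F$ be separating and $M_S\equiv\tilde M_S$ for $S\in\mathscr F$. Put
\begin{equation}\label{a}
a:=\min\{x\in[0,1]\colon Q=\tilde Q\ \text{a.e. on }(x,1)\},
\end{equation}
and suppose that $a>0$. Since $W(1,a,\la)=\tilde W(1,a,\la)$, the subspaces $W(a,0,\la)\C^S$ and $\tilde W(a,0,\la)\C^S$ coincide for $S\in\mathscr F$ and all $\la$ outside a discrete set. Thus the two systems on $(0,a)$ have the same Weyl matrices for $S\in\mathscr F$. Part (i), rescaled to $(0,a)$, shows that $Q=\tilde Q$ near $a$. This contradicts \eqref{a}.

Now let $\mathscr F$ be non-separating. Then, for some $b_j\ne b_k$, every $S\in\mathscr F$ that contains $j$ also contains $k$. Take $\tilde Q=0$ and $Q=e_ke_j^T$. Both systems preserve $\C^S$ for $S\in\mathscr F$, so $M_S=\tilde M_S=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
The family $\{S\in\mathscr S\colon|S|\le r\}$ is separating. Indeed, if $\la$ attains the minimum $d_{jk}$, then the set $\{l\colon\Re\la(b_l-b_j)\ge0\}$ belongs to this family and contains $j$ but not $k$.

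Define $a$ by \eqref{a} and suppose that $a>0$. Then $W(a,0,\la)V\equiv\tilde W(a,0,\la)V$. Lemma~\ref{lem:col} and Theorem~\ref{thm:weyl}(i), applied on $(0,a)$, again contradict \eqref{a}.
\end{proof}

\section{Non-uniqueness}\label{sec:non}

In this section, we prove Theorem~\ref{thm:main}(ii). The two potentials will share one nonzero row, and they will differ in a second row whose total effect on $W(\la)V$ cancels.

Choose $j,k$ with $d^0_{jk}>r$. Multiplying the solutions by $e^{-\la b_kx}$ and rescaling $\la$, we may assume that $b_k=0$ and $b_j=1$.

\smallskip
\textit{Step 1. A partition of the half-plane.} For $|\theta|<\pi/2$, put
\[
A(\theta):=\{l\ne j\colon\Re e^{i\theta}(b_l-1)>0\ \text{ or }\ b_l=1\}.
\]
By assumption, $|A(\theta)|\ge r$. If $l\in A(\theta)$, then either $b_l\in[1,\infty)$ or $\Im b_l\ne0$. In particular, $k\notin A(\theta)$.

Call $\theta\in(-\pi/2,\pi/2)$ exceptional if $\Re e^{i\theta}(b_l-1)=0$ for some $b_l\ne1$. Choose
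\[
-\pi/2=\theta_0<\theta_1<\dots<\theta_p=\pi/2
\]
so that each $[\theta_{s-1},\theta_s]$ contains at most one exceptional angle. Let $A_s$ be an $r$-element subset of $A(\theta)$ at that angle, or at any interior point if there is none. Then
\begin{equation}\label{As}
A_s\subset A(\theta)\quad\text{for all }\theta\in[\theta_{s-1},\theta_s],\ |\theta|<\pi/2.
\end{equation}
Letting $\theta\to\pm\pi/2$, we see that $\Im b_l\ge0$ for $l\in A_1$ and $\Im b_l\le0$ for $l\in A_p$. Since $V$ is regular, its rows $V_l$ satisfy
\begin{equation}\label{rows}
V_j=\sum_{l\in A_s}c_{sl}V_l,\qquad s=1,\dots,p,
\end{equation}
with some constants $c_{sl}$.

\smallskip
\textit{Step 2. Auxiliary functions.} Put $\om_s:=e^{i\theta_s}$. By Lemma~\ref{lem:q}, there is a nonzero $q\in C_0^\infty(0,1)$ whose transform $\hat q(\la):=\int_0^1q(t)e^{\la t}\,dt$ satisfies
\begin{equation}\label{zeros}
\hat q(\om_s\nu^2)=0,\qquad\nu\ge1,\quad0<s<p.
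\end{equation}
For $0<s<p$ and $\Re\om_s\zeta>0$, define
\[
h_s(\zeta):=\om_s\sum_{\nu\ge1}2\nu e^{-\nu^2\om_s\zeta}-\frac1\zeta.
\]
By Lemma~\ref{lem:theta}, $h_s$ is bounded in closed subsectors of this half-plane.

Put $\mathcal C(\zeta):=\int_0^1q(t)(\zeta-t)^{-1}\,dt$. This function is bounded and has continuous boundary values $\mathcal C_\pm(u)=\mathcal C(u\pm i0)$ on the real line, with $\mathcal C_--\mathcal C_+=2\pi iq$. Termwise integration and \eqref{zeros} give
\begin{equation}\label{conv}
\int_0^1q(t)h_s(\zeta-t)\,dt=-\mathcal C(\zeta)\quad\text{if }\Re\om_s(\zeta-1)\ge0.
\end{equation}
Introduce the entire functions
\begin{gather*}
F_0(\la):=-\int_0^1e^{\la u}\mathcal C_+(u)\,du,\qquad F_p(\la):=-\int_0^1e^{\la u}\mathcal C_-(u)\,du,\\
F_s(\la):=\int_0^1q(t)\int_t^1e^{\la u}h_s(u-t)\,du\,dt,\quad0<s<p,
\end{gather*}
and $f_s:=(F_{s-1}-F_s)/(2\pi i)$. Then
\begin{equation}\label{sum}
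f_1+\dots+f_p=\hat q.
\end{equation}

\smallskip
\textit{Step 3. Moving the contour.} Denote by $\mathcal E_l$ the linear space of the functions
\begin{equation}\label{El}
\int_0^1q(t)\int_0^te^{\la(t-x)+\la b_lx}\alpha(x)\,dx\,dt+\int_0^1e^{\la b_lx}\beta(x)\,dx,
\end{equation}
where $\alpha,\beta\in L_\infty(0,1)$, and $\alpha=0$ if $b_l=1$. We claim that
\begin{equation}\label{claim}
f_s\in\mathcal E_l\quad\text{for }l\in A_s.
\end{equation}

Each $f_s$ has the form $\int_0^1e^{\la u}\varrho(u)\,du$ with bounded $\varrho$. For $b_l\in[1,\infty)$, the substitution $u=b_lx$ proves \eqref{claim}.

Let $\Im b_l>0$, $0<s<p$, and $l\in A(\theta_s)$. For $t\in(0,1)$, consider the quadrilateral with the vertices $t,\ tb_l,\ b_l,\ 1$. For its points $\zeta$, the difference $\zeta-t$ lies in the closed cone generated by $1$ and $b_l-1$. Apart from its vertex, this cone is contained in the half-plane $\Re\om_s\zeta>0$, and $h_s$ is bounded on it. By Cauchy's theorem,
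\[
\int_t^1e^{\la\zeta}h_s(\zeta-t)\,d\zeta=\Bigl(\int_t^{tb_l}+\int_{tb_l}^{b_l}+\int_{b_l}^1\Bigr)e^{\la\zeta}h_s(\zeta-t)\,d\zeta.
\]
Multiply by $q(t)$ and integrate in $t$. The left-hand side becomes $F_s$. The first two terms on the right give \eqref{El} with
\[
\alpha(x)=(b_l-1)h_s((b_l-1)x),\qquad\beta(x)=b_l\int_0^xq(t)h_s(b_lx-t)\,dt.
\]
By \eqref{conv} and Cauchy's theorem for the triangle $0,1,b_l$, the third term equals
\[
-\int_{b_l}^1e^{\la\zeta}\mathcal C(\zeta)\,d\zeta=\int_0^1e^{\la b_lx}\,b_l\,\mathcal C(b_lx)\,dx+F_0(\la).
\]
Thus $F_s-F_0\in\mathcal E_l$.

Now let $l\in A_s$ and $\Im b_l>0$. Then $s<p$. By \eqref{As}, both $F_s-F_0$ and $F_{s-1}-F_0$ belong to $\mathcal E_l$, the latter trivially if $s=1$. Hence $f_s\in\mathcal E_l$. For $\Im b_l<0$, we have $s>1$, and the same argument works with $F_p$ in place of $F_0$. This proves \eqref{claim}.

\smallskip
\textit{Step 4. The potentials.} For $l\in A:=\bigcup_sA_s$, use \eqref{claim} to choose $\alpha_l,\beta_l$ for which \eqref{El} equals
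\[
g_l:=-\sum_{s\colon l\in A_s}c_{sl}f_s.
\]
Let the only nonzero entries of $\tilde Q$ be $\tilde Q_{jl}=\alpha_l$, $l\in A$. Let $Q$ coincide with $\tilde Q$ outside the $k$-th row, and let the only nonzero entries of that row be
\[
Q_{kj}=q,\qquad Q_{kl}=\beta_l,\quad l\in A.
\]
These potentials are bounded, belong to $\mathcal Q$, and are different.

Denote by $y_l(x)$ and $\tilde y_l(x)$ the rows of $W(x,0,\la)V$ and $\tilde W(x,0,\la)V$. The $k$-th columns of both potentials vanish, so $y_l=\tilde y_l$ for $l\ne k$. Explicitly, $y_l(x)=e^{\la b_lx}V_l$ for $l\ne j,k$, and
\[
y_j(t)=e^{\la t}V_j+\sum_{l\in A}V_l\int_0^te^{\la(t-x)+\la b_lx}\alpha_l(x)\,dx.
\]
Since $b_k=0$, relations \eqref{rows} and \eqref{sum} yield
\[
y_k(1)-\tilde y_k(1)=\int_0^1\Bigl(qy_j+\sum_{l\in A}\beta_ly_l\Bigr)dt=\hat q\,V_j+\sum_{l\in A}g_lV_l=\Bigl(\hat q-\sum_{s=1}^pf_s\Bigr)V_j=0.
\]
Therefore $W(\la)V\equiv\tilde W(\la)V$, and Theorem~\ref{thm:main}(ii) is proved.\qed

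\section{Special configurations}\label{sec:spec}

It remains to derive the corollaries and to evaluate $d(B)$ in some cases.

\begin{proof}[Proof of Corollary~\ref{cor:gen}]
It suffices to show that $d_{jk}=d^0_{jk}$. Let $\la\in H_{jk}$ attain the minimum $d^0_{jk}$. The line $\{z\colon\Re\la(z-b_j)=0\}$ does not contain $b_k$. If all eigenvalues are collinear, it therefore contains none of them except $b_j$. If no three are collinear, it contains at most one more, and a small rotation of $\la$ moves that one to the negative side. In both cases $d_{jk}\le d^0_{jk}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borg}]
Under (c), each $b_j$ is cut off from all other eigenvalues by a line. So $d(B)=1$, and (a) follows from Theorem~\ref{thm:main}(i).

Next, assume (c) and let two potentials have the same spectrum of $\mathcal L_s$. By \eqref{minor}, both $u_s^TWv$ and $u_s^T\tilde Wv$ equal $e^{\la b_1}((u_s)_1v_1+o(1))$ along a ray in $\Gamma_{\{1\}}$. They are entire functions of exponential type with the same zeros. By Hadamard's theorem, their ratio is $e^{\alpha\la+\beta}$. It tends to $1$ along the ray, so it is identically $1$. Thus the $n$ spectra determine $Wv$, and (b) holds.

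Clearly, (b) implies (a). Finally, suppose that (c) fails. If some $b_j$ is multiple, then $d_0(B)\ge2$. Otherwise, some $b_j$ is a convex combination of other eigenvalues with positive weights; let $b_k$ be one of them. For each $\la\in H_{jk}$, another of these eigenvalues satisfies $\Re\la(b_l-b_j)>0$, so again $d_0(B)\ge2$. By Theorem~\ref{thm:main}(ii), (a) fails.
\end{proof}

\textit{General position.} Let the eigenvalues be simple, with no three on a line. One side of the line through $b_j$ and $b_k$ contains at most $\lfloor n/2\rfloor-1$ eigenvalues. Rotating this line slightly about $b_j$, we get
\[
d(B)\le\lfloor n/2\rfloor.
\]
Equality holds for even $n\ge4$ when the eigenvalues are the vertices and the centre of a regular $(n-1)$-gon. For example, if $n=4$, then one column suffices for a convex quadrilateral, while exactly two are needed for a triangle with an interior point.

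\smallskip
\textit{Collinear eigenvalues.} Let $m'$ and $m''$ be the multiplicities of the two extreme eigenvalues. Then $d(B)=n-\min\{m',m''\}$. This is $n-1$ for simple eigenvalues and $n/2$ for the Dirac system with two blocks of equal size. For earlier results in this case, see \cite{Mal99,Mal15}.

\appendix
\section{Two auxiliary functions}\label{app}

\begin{lem}\label{lem:q}
For any finite set of nonzero numbers $\om_s$, there is a nonzero $q\in C_0^\infty(0,1)$ such that $\hat q(\om_s\nu^2)=0$ for all $s$ and all integers $\nu\ge1$.
\end{lem}

\begin{proof}
The entire function
\[
\Pi(\la):=\prod_s\frac{\sin\pi\sqrt{\la/\om_s}}{\pi\sqrt{\la/\om_s}}=\sum_{m\ge0}a_m\la^m
\]
is $O(e^{C|\la|^{1/2}})$, so $|a_m|\le C^{m+1}(m!)^{-2}$. Take a nonzero $\varphi\in C_0^\infty(0,1)$ of Gevrey class $3/2$, so that $|\varphi^{(m)}|\le C^{m+1}(m!)^{3/2}$. The series $q:=\sum_m(-1)^ma_m\varphi^{(m)}$ converges uniformly together with all its derivatives. Integration by parts gives $\hat q=\Pi\hat\varphi\not\equiv0$.
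\end{proof}

\begin{lem}\label{lem:theta}
The function $\sum_{\nu\ge1}2\nu e^{-\nu^2\zeta}-1/\zeta$ is bounded in every sector $|\arg\zeta|\le\pi/2-\varepsilon$.
\end{lem}

\begin{proof}
Put $\psi(u):=2ue^{-u^2\zeta}$. Then $\psi(0)=0$ and $\int_0^\infty\psi\,du=1/\zeta$. The error estimate for the trapezoidal rule gives
\[
\Bigl|\sum_{\nu\ge1}\psi(\nu)-\frac1\zeta\Bigr|\le\frac18\int_0^\infty|\psi''(u)|\,du\le\frac18\Bigl(\frac{6|\zeta|}{\Re\zeta}+\frac{4|\zeta|^2}{(\Re\zeta)^2}\Bigr).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Az} V. Azarin, \textit{Growth Theory of Subharmonic Functions}, Birkh\"auser, Basel, 2009.
\bibitem{BC} R. Beals and R. R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984), 39--90.
\bibitem{Ben} C. Bennewitz, A proof of the local Borg--Marchenko theorem, Comm. Math. Phys. 218 (2001), 131--132.
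\bibitem{BL} G. D. Birkhoff and R. E. Langer, The boundary problems and developments associated with a system of ordinary linear differential equations of the first order, Proc. Amer. Acad. Arts Sci. 58 (1923), 51--128.
\bibitem{Borg} G. Borg, Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe, Acta Math. 78 (1946), 1--96.
\bibitem{Br} K. S. Brown, \textit{Buildings}, Springer, New York, 1989.
\bibitem{Leib} Z. L. Leibenzon, The inverse problem of spectral analysis for higher-order ordinary differential operators, Trudy Moskov. Mat. Obshch. 15 (1966), 70--144.
\bibitem{LK} W. A. J. Luxemburg and J. Korevaar, Entire functions and M\"untz--Sz\'asz type approximation, Trans. Amer. Math. Soc. 157 (1971), 23--37.
\bibitem{Mal99} M. M. Malamud, Borg type theorems for first-order systems on a finite interval, Funct. Anal. Appl. 33 (1999), no. 1, 64--68.
\bibitem{Mal15} M. M. Malamud, Unique determination of a system by a part of the monodromy matrix, Funct. Anal. Appl. 49 (2015), no. 4, 264--278.
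\bibitem{Sakh} A. Sakhnovich, Weyl functions, inverse problem and special solutions for the system auxiliary to the nonlinear optics equation, arXiv:0708.1112.
\bibitem{Sim} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999), 1029--1057.
\bibitem{Sj} J. Sj\"ostrand, Singularit\'es analytiques microlocales, Ast\'erisque 95 (1982).
\bibitem{Tuk} J. W. Tukey, Mathematics and the picturing of data, Proc. Intern. Congress of Mathematicians (Vancouver, 1974), vol. 2, 523--531.
\bibitem{Yur02} V. A. Yurko, \textit{Method of Spectral Mappings in the Inverse Problem Theory}, VSP, Utrecht, 2002.
\bibitem{Yur04} V. A. Yurko, An inverse spectral problem for singular non-self-adjoint differential systems, Sb. Math. 195 (2004), no. 12, 1823--1854.
\bibitem{Yur05} V. A. Yurko, An inverse problem for differential systems on a finite interval in the case of multiple roots of the characteristic polynomial, Differ. Equ. 41 (2005), no. 6, 818--823.
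\end{thebibliography}

\end{document}
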